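# Quantum lifts in Chern–Simons theory with arbitrary fundamental group and flat coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed oriented manifold and $V$ a cyclic $L_\infty$-algebra. For $M$ simply connected or formal, Braun and Lazarev gave a sufficient condition and a weaker necessary condition for the Chern–Simons $L_\infty$-algebra of $(M,V)$ to have a quantum lift. We prove a necessary and sufficient condition for every connected $M$ of positive dimension and every flat bundle with fibre $V$ and semisimple monodromy. For arbitrary monodromy we compute the first obstruction, and we construct a quantum lift whenever $\chi(M)=0$ or $V$ has a unimodular lift. Semisimplicity is necessary: in every even dimension there is a flat bundle whose first obstruction vanishes and whose second does not. The positive results extend to Poincaré duality complexes over any field of characteristic zero.

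## 1. Introduction

### 1.1. The problem

Vector spaces are $\mathbb Z/2$-graded over a field $k$ of characteristic zero. When smooth forms are used, $k=\mathbb R$ or $\mathbb C$. We write $\mathcal O(Y)$ for the formal functions on $Y$ and $\mathfrak m$ for the maximal ideal.

An $L_\infty$-structure on a finite-dimensional space $V$ is an odd formal vector field $q$ on $Y=\Pi V$ with $q(0)=0$ and $q^2=0$. Its *modular class* is
$$\mu(V)=[\operatorname{div}q]\in H_{CE}(V)=H(\mathcal O(Y),q).$$
In the terminology of [BL], $V$ is *strictly unimodular* if $\operatorname{div}q=0$, and it has a *unimodular lift* exactly when $\mu(V)=0$.

The algebra is *cyclic* if $q$ preserves a given constant symplectic form. If that form is odd, then $q=\{S_0,-\}$ and $\Delta S_0=\frac12\operatorname{div}q$, where $\Delta$ is the BV Laplacian. A *quantum lift* is an even solution $S=S_0+\hbar S_1+\cdots$ of $\frac12\{S,S\}+\hbar\Delta S=0$. The first two conditions on a lift are
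$$\Delta S_0+\{S_0,S_1\}=0,\tag{1}$$
$$\Delta S_1+\tfrac12\{S_1,S_1\}+\{S_0,S_2\}=0.\tag{2}$$
A solution of (1) alone is a unimodular lift.

Let $M$ be a closed connected oriented manifold of dimension $n\ge1$, with fundamental group $\pi$ and Euler characteristic $\chi$. Let $V$ be a finite-dimensional cyclic $L_\infty$-algebra whose pairing has parity opposite to $n$. Let $\rho$ be a representation of $\pi$ on $V$ preserving the operations and the pairing, and let $\mathcal V$ be the associated flat bundle.

Then $\Omega(M,\mathcal V)$ is an $L_\infty$-algebra with an odd invariant pairing. Write $\mathfrak g(M,\mathcal V)$ for its cyclic minimal model, and $\mathfrak g(M,V)$ when $\rho$ is trivial. The problem is to decide when it has a quantum lift.

### 1.2. Previous results

Costello [Co] stated that a lift always exists, modulo constants. Braun and Lazarev showed that a hypothesis is needed, and proved the following.

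> **Theorem** [BL, Theorem 8.6, Corollary 8.7, Remark 8.9]. Let $M$ be simply connected or formal, and let $\rho$ be trivial. Then $\mathfrak g(M,V)$ has a unimodular lift if and only if $\chi=0$ or $\mu(V)=0$. It has a quantum lift if $\chi=0$ or $V$ is strictly unimodular.

Other existence results are known without simple connectivity.

- Cattaneo–Mnëv [CM] and Iacovino [Ia] treat quadratic Lie algebras on 3-manifolds. Cattaneo–Mnëv–Reshetikhin [CMR] treat BF theory.
- Campos–Willwacher [CW] construct a graph-valued partition function for every closed oriented manifold of dimension at least two.
- Naef–Willwacher [NW] construct homotopy involutive Frobenius structures on the cohomology of parallelized manifolds. They note that over $\mathbb R$ a vanishing Euler class suffices.
- Naef–Safronov [NS] construct volume forms on mapping stacks when the source has trivial Euler class or the target has a volume form. These are the global analogues of unimodular lifts.

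The constructions of [CW, NW] offer a route to quantum lifts for trivial bundles on smooth manifolds when $\chi=0$ or $V$ is strictly unimodular. I do not claim that special case as new.

### 1.3. New results

**Theorem 1.** *Let $M$ be any closed connected oriented manifold of dimension $n\ge1$, and let $\rho$ be semisimple. The following are equivalent.*

1. *$\mathfrak g(M,\mathcal V)$ has a quantum lift.*
2. *$\mathfrak g(M,\mathcal V)$ has a unimodular lift.*
3. *Either $\chi=0$, or $\mu(V)$ restricts to zero in $H_{CE}(V^\pi)$.*

*In particular, $\mathfrak g(M,V)$ has a quantum lift if and only if $\chi=0$ or $V$ has a unimodular lift.*

This removes the topological hypothesis of [BL], closes the gap between their two conditions, and allows twisted coefficients.

For general $\rho$, let $G$ be the Zariski closure of $\rho(\pi)$. Choose a Levi decomposition $G=U\rtimes R$, with $U$ unipotent and $R$ reductive [M2]. Then $V^\pi=V^G\subset V^R$ are subalgebras of $V$. Let $\operatorname{ev}:\Omega(M,\mathcal V)\to V$ be evaluation at the base point.

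**Theorem 2.** *For arbitrary $\rho$, consider the following statements.*

- **(a)** *$\chi\,\mu(V)$ restricts to zero on $V^R$.*
- **(b)** *$\mathfrak g(M,\mathcal V)$ has a quantum lift.*
- **(c)** *$\mathfrak g(M,\mathcal V)$ has a unimodular lift.*
- **(d)** *$\chi\,\mu(V)$ restricts to zero on $V^\pi$.*

*Then* (a) ⇒ (b) ⇒ (c) ⇒ (d), *and* (c) *is equivalent to $\chi\operatorname{ev}^*\mu(V)=0$. In particular, if $\chi=0$ or $\mu(V)=0$, a quantum lift exists for every flat bundle with fibre $V$.*

*Under* (a), *an explicit finite-dimensional model has a lift of the form $S_0+\hbar S_1$. If $\chi=0$, one can take $S_1=0$.*

If $\rho$ is semisimple then $G=R$, so (a) and (d) coincide. Thus Theorem 2 implies Theorem 1.

**Theorem 3.** *Let $n\ge2$ be even, and let $M$ be a product of $n/2$ closed oriented surfaces of genus at least two. For flat bundles on $M$ with unipotent monodromy, none of the three implications in Theorem 2 can be reversed. In particular, there is such a bundle for which* (1) *is solvable but the system* (1), (2) *is not.*

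**Theorem 4.** *Let $k$ be any field of characteristic zero. Let $M$ be a finite connected simplicial complex with an $n$-cycle, $n\ge3$, inducing Poincaré duality for finite-rank local systems over $k$. Then Theorems 1 and 2 hold with polynomial forms in place of smooth forms, except for the assertion that $S_1=0$ when $\chi=0$. For trivial $\rho$, duality is needed only for constant coefficients.*

These are existence theorems. I do not claim that the lifts are canonical or that they agree with Costello's.

The main step is a count of form degrees. For a trivial bundle of Lie algebras in dimension three, a count of this kind appears in [CM, Proposition 4]; see also [CW]. To make it work for $L_\infty$-algebras and arbitrary monodromy, we split the connection along the Levi decomposition, as in relative Malcev completion [Ha].

## 2. Models and transfer

From now on we describe $L_\infty$-algebras by their parity reversions. On a possibly infinite-dimensional space $L$, a structure is a series $\mathcal Q(\phi)=\sum_{j\ge1}\ell_j(\phi,\dots,\phi)/j!$. A morphism from a finite-dimensional $(W,Q)$ is an even element $I\in\mathfrak m\,\hat\otimes\,L$ with $Q(I)=\mathcal Q(I)$. A homotopy is a morphism to $L\otimes k[t,dt]$.

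We use two standard facts [Ko, §4]. Every $L_\infty$-algebra receives a quasi-isomorphism from a minimal one, meaning one with no linear part. Quasi-isomorphisms are invertible up to homotopy and induce isomorphisms on $H_{CE}$.

Suppose $L$ has an invariant constant odd two-form $\omega_L$ that is nondegenerate on its finite-dimensional cohomology. A *model* of $L$ is a finite-dimensional odd cyclic algebra $(W,Q,\omega)$ with a quasi-isomorphism $I:W\to L$ such that
$$I^*\omega_L:=\tfrac12\langle\delta I,\delta I\rangle=\omega .$$
Here $\delta$ is the de Rham differential of $W$.

The next lemma is known in substance. The arguments follow [KS, §10] and [BM].

**Lemma 5.** *Minimal models exist and are unique up to cyclic isomorphism. The existence of a quantum lift, or of a lift modulo a given power of $\hbar$, is the same for all models.*

*Proof.* For existence, take an ordinary minimal model and make the pulled-back form constant by the formal Darboux theorem.

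Given minimal models $I_0:W_0\to L$ and $I_1:W_1\to L$, there is an isomorphism $\Phi:W_0\to W_1$ with $I_1\Phi$ homotopic to $I_0$. Pull back $\omega_L$ along the homotopy. The result is $\omega_t+dt\,\beta_t$, where $\omega_t$ and $\beta_t$ are closed two-forms on $W_0$. Invariance of $\omega_L$ gives
$$\mathcal L_Q\omega_t=0,\qquad \dot\omega_t=\pm\mathcal L_Q\beta_t .$$
The value of $\omega_t$ at the origin is the nondegenerate form on cohomology, for every $t$.

By the Poincaré lemma, $\beta_t=\mathcal L_{Z_t}\omega_t$ for a vector field $Z_t$ vanishing at the origin. Hence $\dot\omega_t=\pm\mathcal L_{[Q,Z_t]}\omega_t$. The field $[Q,Z_t]$ commutes with $Q$, and it vanishes to second order because $Q$ does. So the flow of $\mp[Q,Z_t]$ is defined order by order, preserves $Q$, and pulls $\omega_1$ back to $\omega_0$. This proves uniqueness.

Now let $W$ be any model, with linear differential $d$. Split it orthogonally as $W'\oplus W''$, with $d=0$ on $W'$ and $W''$ acyclic. Give coordinates weight one and $\hbar$ weight two. Let $\mathfrak h_g(W)$ be the part of $\mathcal O(W)[[\hbar]]/\hbar^g$ of weight at least three, with differential $d+\hbar\Delta$, for $1\le g\le\infty$. Its Maurer–Cartan elements are the solutions of the master equation modulo $\hbar^g$.

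Filtering by powers of $\hbar$ shows that $\mathfrak h_g(W')\to\mathfrak h_g(W)$ is a quasi-isomorphism in each weight. A filtered quasi-isomorphism of pronilpotent dg Lie algebras induces a bijection on gauge classes of Maurer–Cartan elements [Ge, Theorem 2.1].

For $g=1$, this says that $W$ is cyclically isomorphic to the product of a minimal model on $W'$ and the linear algebra $W''$. The bijections commute with reduction modulo $\hbar$, and gauge transformations lift from $\mathfrak h_1$ to $\mathfrak h_g$. So $W$ lifts modulo $\hbar^g$ exactly when $W'$ does.

Finally, a cyclic isomorphism is a linear symplectic isomorphism composed with a gauge transformation. Both preserve liftability. ∎

We recall homotopy transfer. Let $\mathcal Q=d+\mathcal N$, and let $(i,p,h)$ be a contraction of $(L,d)$ onto its cohomology $W$:
$$pi=1,\qquad dh+hd=1-ip,\qquad h^2=hi=ph=0 .$$
The series $\mathcal N$ may have a linear part $\mathcal N_1$, provided $h\mathcal N_1$ is nilpotent. Let $w\in\mathfrak m\,\hat\otimes\,W$ be the tautological element. The equations
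$$I=iw-h\mathcal N(I),\qquad Qw=p\,\mathcal N(I)\tag{3}$$
determine $I$ and $Q$ uniquely.

Both $Q(I)$ and $\mathcal Q(I)$ solve $Z=ip\,\mathcal N(I)-h\mathcal N'(I)Z$, so they are equal. Since $pI=w$, it follows that $Q^2=0$. The perturbation lemma shows that $I$ is a quasi-isomorphism.

Suppose that $\operatorname{im}h$ is orthogonal to $\operatorname{im}h+\operatorname{im}i$. Since $I-iw$ takes values in $\operatorname{im}h$, we get $I^*\omega_L=i^*\omega_L$, a constant form. In particular, transfer along a Hodge decomposition, which gives the algebra $\mathfrak g(M,V)$ of [BL] (see [CL]), produces a minimal model in our sense.

## 3. A contraction adapted to the monodromy

Let $\rho_0:\pi\to R$ be the projection of $\rho$, and let $\mathfrak u=\operatorname{Lie}U$. For an $R$-module $E$, let $(\Omega(E),d_0)$ be the de Rham complex of $M$ with coefficients in $E$ twisted by $\rho_0$, and let $H(E)$ be its cohomology. Since $\rho_0$ has Zariski dense image, $H^0(E)=E^R$.

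**Lemma 6.** *Put $E=Y\oplus\mathfrak u$. There is a contraction $(i,p,h)$ of $\Omega(E)$ onto $H(E)$, with $h$ of form degree $-1$, and an identification of $\Pi\Omega(M,\mathcal V)$ with*
$$L=\Omega(Y),\qquad \mathcal Q(\phi)=d_0\phi+\theta\phi+q(\phi),\qquad \theta\in\Omega^1(\mathfrak u),$$
*such that:*

- **(C1)** *$i$, $p$ and $h$ commute, in the graded sense, with $\operatorname{End}_R(E)$;*
- **(C2)** *$h\theta=0$;*
- **(C3)** *in $\Omega(Y)$, $\operatorname{im}h$ is orthogonal to $\operatorname{im}h+\operatorname{im}i$.*

*Proof.* Regard the groups as real Lie groups. By Mostow's theorem [M1], a fully reducible real algebraic linear group is stable under adjoints for some inner product. Choose such an inner product on $E$. Then $R=K\exp\mathfrak p$, where $K$ acts orthogonally and $\mathfrak p$ acts by self-adjoint operators.

The space $G/K$ is contractible, so the flat $G$-bundle has a smooth reduction to $K$. Write its connection as $d_K+\varphi+\theta$, according to $\operatorname{Lie}G=\operatorname{Lie}K\oplus\mathfrak p\oplus\mathfrak u$. Then $d_0=d_K+\varphi$ is the induced connection on the quotient by $U$. It is therefore flat, with holonomy $\rho_0$.

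Choose a metric on $M$. The adjoint of $d_0$ is
$$d_0^*=\pm *(d_K-\varphi)*.$$
Take the Hodge contraction, in which $h$ is $d_0^*$ composed with the Green operator. Both $d_K\pm\varphi$ are $R$-connections. Thus $d_0$ and $d_0^*$ commute with $\operatorname{End}_R(E)$, which gives (C1).

The connection $d_K-\varphi$ preserves the pairing of $Y$. Stokes' theorem then gives
$$\int\langle d_0^*\alpha,\beta\rangle=\pm\int\langle\alpha,d_0^*\beta\rangle .$$
Since $\operatorname{im}h\subset\operatorname{im}d_0^*$ and $\operatorname{im}h+\operatorname{im}i\subset\ker d_0^*$, this gives (C3).

Every $R$-submodule of $E$ is a direct summand, so by (C1) the contraction restricts to it. This applies to the lower central series $\mathfrak u=\mathfrak u_1\supset\mathfrak u_2\supset\cdots$.

Suppose $\tau=h\theta$ takes values in $\mathfrak u_j$. Conjugation by $e^\tau$ preserves $q$ and the pairing. It replaces $\theta$ by $\theta'\equiv\theta-d_0\tau$ modulo $\mathfrak u_{j+1}$. Since $hd_0h=h$, the section $h\theta'$ takes values in $\mathfrak u_{j+1}$. Finitely many such steps give (C2). ∎

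These identifications change the fibre at the base point by an element of $G$, which preserves $\operatorname{div}q$.

## 4. Proof of Theorem 2

Apply (3) with $d=d_0$ and $\mathcal N=\theta+q$. We first check nilpotence. Let $q_1$ be the linear part of $q$. The finite filtration $Y_a=\mathfrak u^aY$ is preserved by $h$ and $q_1$, and is shifted by $\theta$. By (C1), $(hq_1)^2=-h^2q_1^2=0$. Hence $h(\theta+q_1)$ is nilpotent.

We obtain a quasi-isomorphism $I:(W,Q)\to L$ with $W=H(Y)$. By (C3) and Poincaré duality it is a model. Write
$$w=x+\psi,\qquad \psi=\psi_1+\dots+\psi_n,$$
where $x$ is the component in $H^0(Y)=Y^R$ and $\psi_j$ is the component in $H^j(Y)$.

Give the coordinates of $x$ *excess* $0$ and those of $\psi_j$ excess $j-1$. Let $F_r\subset\mathcal O(W)$ consist of the series whose monomials all have total excess at most $r$. Thus $F_r=0$ for $r<0$, and $F_0=k[[x,\psi_1]]$.

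**Proposition 7.** *Assume only* (C1) *and* (C2). *Then $I=x+\sum_{j\ge1}J_j$, where $J_j$ has form degree $j$ and coefficients in $F_{j-1}$. Moreover,*
$$Qx=q(x),\qquad \operatorname{div}Q=\chi\cdot(\operatorname{div}q)(x).\tag{4}$$
*The subspace $\{x\in Y^G,\ \psi=0\}$ is $Q$-invariant.*

*Proof.* Since $q$ is equivariant and $x$ is $R$-invariant, $q(x)$ takes values in $Y^R$, and the derivative $T=q'(x)$ takes values in $\operatorname{End}_R(Y)$. Put
$$\Lambda(J)=\theta J+\bigl(q(x+J)-q(x)-TJ\bigr).$$
The bracketed expression is at least quadratic in $J$. Since $h\theta$, as an operator, is nilpotent, iteration starting from zero converges to a solution of
$$J=i\psi-h\Lambda(J).\tag{5}$$

*Step 1: degrees.* Suppose an iterate has no component of form degree zero, and its degree $j$ component has coefficients in $F_{j-1}$. The degree $j$ component of $\Lambda(J)$ has two kinds of terms.

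- The term $\theta J_{j-1}$ has excess at most $j-2$.
- A term multilinear in $J_{j_1},\dots,J_{j_s}$, with $s\ge2$ and $\sum j_a=j$, has excess at most $j-s\le j-2$.

Therefore
$$\Lambda(J)_j\ \text{has coefficients in}\ F_{j-2}.\tag{6}$$
In particular $\Lambda(J)_0=\Lambda(J)_1=0$. As $h$ lowers form degree by one, the next iterate has the same two properties. So does the limit $J$.

*Step 2: $I=x+J$.* From (5) we get $hJ=0$ and $pJ=\psi$. Also
$$\mathcal N(x+J)=q(x)+\theta x+TJ+\Lambda(J).$$
The operator $h$ kills the first three terms:

- $q(x)$ has form degree zero;
- $h(\theta x)=(h\theta)x=0$, by (C2) and by (C1) applied to the $R$-linear map $\mathfrak u\to Y$, $u\mapsto ux$;
- $hTJ=-ThJ=0$, by (C1).

Hence $x+J$ solves the first equation of (3). The second equation becomes
$$Qx=q(x),\qquad Q\psi_1=T\psi_1+p(\theta x),\qquad Q\psi_j=T\psi_j+p\Lambda(J)_j\quad(j\ge2).\tag{7}$$
If $x\in Y^G$ and $\psi=0$, then $J=0$ and $\theta x=0$. This proves the last assertion of the proposition.

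*Step 3: the divergence.* By (6), $\Lambda(J)_j$ does not involve $\psi_j$. So for every $j\ge0$, the diagonal block of the Jacobian of $Q$ on $H^j(Y)$ is the map induced by $T$. Thus $\operatorname{div}Q=\operatorname{str}(T\mid H(Y))$.

An endomorphism of a local system acts on simplicial cochains one simplex at a time. The Hopf trace formula therefore gives
$$\operatorname{str}(T\mid H(Y))=\chi\operatorname{str}(T\mid Y)=\chi\cdot(\operatorname{div}q)(x).\qquad∎$$

*Proof of Theorem 2.* By Lemma 5 we may work on $W$. Let $S_0$ be the Hamiltonian of $Q$.

Assume (a). If $\chi=0$, put $f=0$. Otherwise choose an even $f\in\mathcal O(Y^R)$ with $f(0)=0$ and $q(f)=-\frac12(\operatorname{div}q)|_{Y^R}$. Put $S_1=\chi f(x)$. Then (4) gives equation (1).

The symplectic form pairs $H^0(Y)$ only with $H^n(Y)$, and $n\ge1$. Hence $\Delta S_1=0$ and $\{S_1,S_1\}=0$. So $S_0+\hbar S_1$ solves the full master equation, and (b) holds.

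The implication (b) ⇒ (c) is equation (1).

Since $\operatorname{ev}\circ I=x$, formula (4) identifies the modular class of $W$ with $\chi\operatorname{ev}^*\mu(V)$. This gives the stated criterion for (c). Restricting that class to the invariant subspace $Y^G\subset W$ gives (c) ⇒ (d). ∎

## 5. Proof of Theorem 3

### 5.1. Reduction to cohomology

Let $M$ be as in Theorem 3, so that $\chi\ne0$. Put $H=H^*(M;k)$. Give $M$ a Kähler metric, and choose harmonic one-forms $\eta_1,\dots,\eta_n$ with $\int\eta_1\cdots\eta_n=1$.

We use connections $d+\sum\eta_iN_i$ on $M\times Y$, where the $N_i$ are even linear infinitesimal symmetries of the cyclic algebra with $N_iN_j=0$. Such a connection is flat and has unipotent monodromy.

The formality quasi-isomorphisms $\Omega(M)\leftarrow\ker d^c\to H$ of [DGMS] preserve the integral and the $\eta_i$. Tensor them with $Y$ and twist by $\sum\eta_iN_i$. They remain quasi-isomorphisms, as one sees from the filtration $Y\supset\sum N_iY\supset0$. So a minimal model of the middle algebra is a model of both ends. By Lemma 5, we may work on the twisted algebra $H\otimes Y$.

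Choose a homogeneous basis $e_\alpha$ of $H$ with $e_0=1$ and $\int e_{\rm top}=1$. For a linear coordinate $y$ on a space $X$, write $\mathbf y=\sum y_\alpha e_\alpha$, where the $y_\alpha$ are the corresponding coordinates on $H\otimes X$. Call $y$ the *letter* of $y_\alpha$, and $\deg e_\alpha$ its *form degree*.

A vector field $Z$ on $X$ prolongs to $H\otimes X$ by $\hat Z\mathbf y=(Zy)(\mathbf y)$. Prolongation preserves brackets. Multiplication by a class of positive degree is traceless, so
$$\operatorname{div}\hat Z=\chi\cdot(\operatorname{div}Z)(y_0).\tag{8}$$

Functions on $\Pi T^*X$ are polyvector fields. The bracket is the Schouten bracket and $\Delta$ is the divergence. An even function $\sigma$ and an odd vector field $D$ with $D^2=0$ and $D\sigma=0$ give a solution $\sigma+D$ of the classical master equation. The induced Hamiltonian on $H\otimes\Pi T^*X=\Pi T^*(H\otimes X)$ is $\int\sigma(\mathbf y)+\hat D$.

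Signs written $\pm$ below depend on conventions and do not affect the argument.

### 5.2. The bundle

Put $m=n+1\ge3$. Let $X$ have even coordinates $a,b,c,s,t$ and one odd coordinate $\xi$. Let $X'$ have, in addition, odd coordinates $u_i,v_i$ for $1\le i\le n$. Assign *charges* as follows.

| $y$ | $a$ | $b$ | $c$ | $s$ | $t$ | $\xi$ | $u_i$ | $v_i$ |
|---|---|---|---|---|---|---|---|---|
| $g_y$ | $-m$ | $2$ | $3m+1$ | $1$ | $-2m-4$ | $0$ | $2$ | $-2$ |

Define
$$A=a^2b^m,\qquad P=sca^5b^{m-1}+tb^{m+2},$$
$$\Gamma=\sum_y g_y\,y\,\partial_y,\qquad B=sa^2b^m\,\partial_s-sca^7b^{m-3}\,\partial_t .$$
Direct calculation gives
$$\Gamma A=\Gamma P=BA=BP=0,\qquad \operatorname{div}\Gamma=0,\qquad \operatorname{div}B=A .$$

Let $Y=\Pi T^*X'$, with Hamiltonian
$$\Theta=\Bigl(P+\sum_i v_iu_i+u_1\cdots u_n\,a^2b\Bigr)+\xi(\Gamma+B).$$
The function in parentheses is even and is killed by $\Gamma$ and $B$. The vector field squares to zero because $\xi^2=0$. So $\Theta$ defines an odd cyclic $L_\infty$-algebra $V$.

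The odd quadratic functions $v_ib$ Poisson commute with $\Theta$. Let $N_i$ be their Hamiltonian vector fields. They map base directions to fibre directions, so $N_iN_j=0$. Choose their sign so that the connection adds $-\sum\int\mathbf v_i\eta_i\mathbf b$ to the Hamiltonian on $H\otimes Y$. This defines $\mathcal V$.

**Lemma 8.** *The minimal model is $\Pi T^*(H\otimes X)$ with $S_0=\sigma+D$, where*
$$\sigma=\int P(\mathbf y)+A_0,\qquad A_0=a_0^2b_0^m,\qquad D=\widehat{\xi(\Gamma+B)} .$$

*Proof.* Put $\mathbf u_i'=\mathbf u_i-\eta_i\mathbf b$ and expand:
$$\mathbf u_1\cdots\mathbf u_n\,\mathbf a^2\mathbf b=\eta_1\cdots\eta_n\,\mathbf a^2\mathbf b^m+\sum_i r_i\mathbf u_i'.$$
Here each $r_i$ is a polynomial of charge $-2$ in $\mathbf a$, $\mathbf b$ and the $\mathbf u_j'$, with coefficients in $H$. Put $\mathbf v_i'=\mathbf v_i+r_i$. This is a change of coordinates on $H\otimes X'$, so it lifts to a symplectic change of coordinates on $H\otimes Y$.

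The function part of the Hamiltonian becomes $\sigma+\sum\int\mathbf v_i'\mathbf u_i'$. The vector field part sends $\mathbf u_i'$ to $2\boldsymbol\xi\mathbf u_i'$ and $\mathbf v_i'$ to $-2\boldsymbol\xi\mathbf v_i'$.

So the Hamiltonian equals $S_0$ up to terms at least quadratic in $u',v'$ and their conjugates. The subspace where these variables vanish is therefore invariant. Its inclusion is a quasi-isomorphism because $\sum\int\mathbf v_i'\mathbf u_i'$ is a nondegenerate quadratic form in $u',v'$. Finally, $S_0$ is at least cubic. ∎

**Equation (1) is solvable.** By (8), $\operatorname{div}D=\chi\xi_0A_0$. The field $\Xi=a\partial_a-5s\partial_s$ satisfies $\Xi P=0$ and $\Xi A=2A$. Hence
$$[D,\widehat{\xi\Xi}]=0,\qquad \widehat{\xi\Xi}(\sigma)=2\xi_0A_0 .$$
So $S_1=\pm\frac\chi2\widehat{\xi\Xi}$ solves (1).

### 5.3. The second obstruction

Suppose $S_1$ and $S_2$ are any solutions of (1) and (2). Write $S_1=f+\gamma+\varpi+\cdots$, where $f$ is a function, $\gamma$ is an odd vector field, and $\varpi$ is a bivector field on $H\otimes X$. The function part and the vector field part of (1) are
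$$\chi\xi_0A_0\pm Df\pm\gamma(\sigma)=0,\tag{9}$$
$$[D,\gamma]\pm\{\sigma,\varpi\}=0.\tag{10}$$
The function part of (2) gives
$$\operatorname{div}\gamma\pm\gamma(f)\in\mathfrak m^2 .\tag{11}$$

Let $f_j$, $\gamma_j$ and $D_j$ denote the parts whose coefficients have polynomial degree $j$. Then $D_2=\widehat{\xi\Gamma}$, so $D_2\mathbf y=g_y\boldsymbol\xi\mathbf y$. The coefficients of $D-D_2$ and the first derivatives of $\sigma$ lie in $\mathfrak m^4$. So (9) and (10) imply
$$D_2f_1=0,\qquad [D_2,\gamma_j]=0\quad(j=0,1,2).\tag{12}$$

Put $\partial=\partial/\partial\xi_0$, so that $[\partial,D_2]=\hat\Gamma$. Put $\beta=[\partial,\gamma]$. Let $Z$ and $C$ be the charge-zero components of the constant and linear parts of $\beta$, respectively. Applying $\partial$ to (12) gives
$$\hat\Gamma f_1=0,\qquad [\hat\Gamma,\gamma_j]=[D_2,[\partial,\gamma_j]] .$$
Taking charge-zero components in the second identity, we obtain
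$$[D_2,Z]=[D_2,C]=0 .$$
We now compute $\operatorname{div}C$ in two ways.

**Step 1: $\operatorname{div}C=0$.** A constant vector field commuting with $D_2$ kills $\boldsymbol\xi\mathbf y$ for each of the five even letters $y$. Since $H$ has a unit, such a field is zero. Thus $\gamma_0=Z=0$.

As $f_1$ has charge zero, $\partial(\gamma f)(0)=Z(f_1)=0$. Also
$$\partial(\operatorname{div}\gamma)(0)=(\operatorname{div}\beta)(0)=\operatorname{div}C .$$
So (11) gives $\operatorname{div}C=0$.

**Step 2: the form of $C$.** The six letters of $X$ have distinct charges. Hence $C\mathbf y=C_y\mathbf y$ for even endomorphisms $C_y$ of $H$. For an even letter $y$, the equation $[D_2,C]=0$ says
$$C_y(ee')=C_\xi(e)\,e'+e\,C_y(e')\qquad(e,e'\in H).$$
The degree-preserving parts of these endomorphisms satisfy the same identity. Only diagonal entries will matter, so we pass to those parts.

Taking $e'=1$ gives $C_y=C_\xi+\kappa_y$ for a scalar $\kappa_y$. Substituting back shows that $C_\xi$ is a derivation. Let $\epsilon$ be its eigenvalue on $H^n$. The diagonal entries of $C$ at $y_0$ and $y_{\rm top}$ are then $\kappa_y$ and $\kappa_y+\epsilon$.

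By Poincaré duality, the traces of $C_\xi$ on $H^j$ and $H^{n-j}$ sum to $\epsilon\dim H^j$. Since $n$ is even, $\operatorname{str}C_\xi=\chi\epsilon/2$. There are five even letters and one odd letter, so
$$\operatorname{div}C=\chi\,(\kappa_a+\kappa_b+\kappa_c+\kappa_s+\kappa_t+2\epsilon).\tag{13}$$

**Step 3: three coefficients.** Apply $\partial$ to (9) and set all $\xi_\alpha$ to zero. With bars denoting this restriction, we get
$$\chi A_0\pm(\hat\Gamma+\hat B)\bar f\pm\bar\beta(\sigma)=0.\tag{14}$$
Consider the monomials
$$\nu_0=a_0^2b_0^m,\qquad \nu_1=s_0c_0a_0^5b_0^{m-2}b_{\rm top},\qquad \nu_2=t_{\rm top}b_0^{m+2}.$$
Each occurs in $\sigma$ with nonzero coefficient.

None occurs in $\hat\Gamma\bar f$, since each has charge zero. None occurs in $\hat B\bar f$ either. Indeed, each monomial in a coefficient of $\hat B$ contains the letter $s$ together with either $m$ letters $b$ or seven letters $a$, and no $\nu_i$ does.

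Next we claim: *if $\nu$ is a monomial of $\sigma$, $z$ is a variable in $\nu$, and $\nu/z$ divides $\nu_i$, then $\nu=\nu_i$.* There are three cases.

- If $\nu=\nu_0$, then $\nu/z$ is divisible by $a_0b_0^{m-1}$. This forces $i=0$.
- If $\nu$ has the letters of $sca^5b^{m-1}$, then $\nu/z$ contains the letter $s$ or the letter $c$. This forces $i=1$.
- If $\nu$ has the letters of $tb^{m+2}$, then $\nu/z$ contains at least $m+1$ letters $b$. This forces $i=2$.

In the last two cases, $\nu$ and $\nu_i$ have the same letters and the same total form degree $n$. So $\nu/z=\nu_i/z'$ for a variable $z'$ with the same letter and form degree as $z$. That form degree is $0$ or $n$. Since $H^0$ and $H^n$ are one-dimensional, $z=z'$. This proves the claim.

By the claim, only diagonal entries of the linear part of $\beta$ contribute to the coefficient of $\nu_i$ in $\bar\beta(\sigma)$. These are the diagonal entries of $C$. So the coefficients of $\nu_0,\nu_1,\nu_2$ in (14) give
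$$2\kappa_a+m\kappa_b=\pm\chi,$$
$$\kappa_s+\kappa_c+5\kappa_a+(m-1)\kappa_b+\epsilon=0,$$
$$\kappa_t+(m+2)\kappa_b+\epsilon=0 .$$
Add the last two equations and subtract twice the first. By (13), the result is $\operatorname{div}C=\mp2\chi^2\ne0$.

This contradicts Step 1. So (1) and (2) have no common solution, and **(c) does not imply (b).**

### 5.4. The other two implications

**(d) does not imply (c).** Keep $V$ but use the connection $d+\eta_1N_1$. Then $Y^\pi\subset\{b=0\}$, where $\operatorname{div}q=\pm2\xi A$ vanishes. So (d) holds.

The proof of Lemma 8 now gives $\sigma=\int P(\mathbf y)$, without the term $A_0$. If (1) were solvable, the coefficient of $\nu_0$ in (14) would give $\chi=0$. So (c) fails.

**(b) does not imply (a).** Let $X$ now have one even coordinate $y$ and odd coordinates $\xi,\zeta$. Let $Y=\Pi T^*X$, with Hamiltonian $\xi y\partial_y$. Use the connection $d+\eta_1N$, where $N$ is the cotangent lift of $\xi\partial_\zeta$.

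Here $R$ is trivial. The function $\operatorname{div}q=\pm2\xi$ is not exact, because the image of $q$ lies in $\mathfrak m^2$. So (a) fails.

The Hamiltonian on $H\otimes Y$ is the vector field $D$ with $D\mathbf y=\boldsymbol\xi\mathbf y$, $D\boldsymbol\zeta=\pm\eta_1\boldsymbol\xi$ and $D\boldsymbol\xi=0$. Its divergence is $\chi\xi_0$. Hence
$$S_1=\pm\chi\int\eta_2\cdots\eta_n\,\boldsymbol\zeta$$
solves (1). It is a function on the base, so $\Delta S_1=\{S_1,S_1\}=0$, and (b) holds. ∎

**Remark.** The algebra of Lemma 8 has a unimodular lift. It has no strictly unimodular cyclic model, since such a model would have the constant quantum lift. Taking it as the coefficient algebra on $S^2$ shows that the gap between the two conditions of [BL] is nonempty even for simply connected manifolds. It also shows that Theorem 1 fails for $n=0$.

## 6. Proof of Theorem 4

Hodge theory is no longer available. We arrange (C1), (C2) and a weak form of (C3), and then correct the symplectic form.

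**The connection.** Choose a piecewise polynomial map $\tau:\widetilde M\to U$ with
$$\tau(\ell z)=\rho(\ell)\,\tau(z)\,\rho_0(\ell)^{-1}\qquad(\ell\in\pi).$$
It exists by induction over orbits of simplices, because $U\cong\mathfrak u$ as a variety and polynomial functions extend from the boundary of a simplex. Multiplication by $\tau$ gives the identification of Lemma 6, with $\theta=\tau^{-1}d\tau$.

**The contraction.** The algebra $\operatorname{End}_R(E)$ is semisimple, so $\Omega(E)$ splits as a complex of modules over it. Any such splitting gives (C1).

Consider the module map $\Omega^n(E)\to E^R$ that projects to the invariants and integrates. It is surjective on cocycles. We may therefore choose the complement of the $n$-cocycles inside its kernel. This gives
$$\int\langle y,h\alpha\rangle=0\qquad(y\in Y^R,\ \alpha\in\Omega(Y)).\tag{15}$$
Condition (C2) is arranged as in Lemma 6. Proposition 7 now applies.

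**The two-form.** Let $\omega=I^*\omega_L$, and let $\omega_0$ be its value at the origin. By (5) and (15),
$$\omega=\langle\delta x,\delta\psi_n\rangle+\tfrac12\sum_{0<j<n}\int\langle\delta J_j,\delta J_{n-j}\rangle .\tag{16}$$
The linear part of $I$ is $x+(1+h\circ\theta)^{-1}i\psi$. It preserves form degree, so $\omega_0$ pairs $H^j(Y)$ only with $H^{n-j}(Y)$.

We have $\mathfrak uY_a\subset Y_{a+1}$ and $\mathfrak uY_{a+1}^\perp\subset Y_a^\perp$. Therefore $\omega_0$ agrees with the Poincaré pairing on $H(Y_a)\otimes H(Y_{a+1}^\perp)$. By duality, each element of $H(Y_a)$ outside $H(Y_{a+1})$ pairs nontrivially with $H(Y_{a+1}^\perp)$. So $\omega_0$ is nondegenerate.

**Darboux coordinates.** For a coordinate $z$, give $\delta z$ the excess of $z$. By (16) and Proposition 7, $\omega-\omega_0$ has excess at most $n-2$. Its radial primitive $\lambda$ satisfies the same bound and has coefficients in $\mathfrak m^2$.

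Call a vector field $Z$ *admissible* if $Zx=0$ and $Z\psi_j$ has coefficients in $F_{j-1}$ for all $j\ge1$. Contraction with an admissible field does not increase excess.

Conversely, suppose $\iota_Z\omega_0$ has excess at most $n-2$. Its $\delta\psi_n$ component vanishes, so $Zx=0$. For $0<j<n$, its $\delta\psi_{n-j}$ component bounds the excess of $Z\psi_j$ by $(n-2)-(n-j-1)=j-1$. Its $\delta x$ component bounds the excess of $Z\psi_n$ by $n-2$. So $Z$ is admissible.

It follows that iteration of Moser's equation
$$\iota_{Z_t}\omega_0=-\lambda-t\,\iota_{Z_t}(\omega-\omega_0)$$
converges to an admissible field $Z_t$ vanishing to second order. Its time-one flow $\Phi$ satisfies $\Phi^*\omega=\omega_0$, fixes $x$, and preserves every $F_r$.

The Jacobian of $\Phi$ is therefore block triangular, and its diagonal blocks have entries in $F_0$. So its Berezinian is $e^g$ with $g\in F_0\cap\mathfrak m$.

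**The lift.** Put $Q'=\Phi^*Q$. Then $(W,Q',\omega_0)$ is a model, and (4) becomes
$$Q'x=q(x),\qquad \operatorname{div}Q'+Q'g=\chi\cdot(\operatorname{div}q)(x).$$
The statements about (c) and (d) follow as in Section 4.

Assume (a), and choose $f$ as in Section 4. Then $S_1=\chi f(x)+g/2$ solves (1). It depends only on $x$ and $\psi_1$. Since $n\ge3$, no two of these coordinates are paired, so $\Delta S_1=\{S_1,S_1\}=0$. Thus $S_0+\hbar S_1$ is a quantum lift. ∎

## References

- **[BL]** C. Braun, A. Lazarev, *Unimodular homotopy algebras and Chern–Simons theory*, arXiv:1309.3219.
- **[BM]** C. Braun, J. Maunder, *Minimal models of quantum homotopy Lie algebras via the BV-formalism*, arXiv:1703.00082.
- **[CL]** J. Chuang, A. Lazarev, *Abstract Hodge decomposition and minimal models for cyclic algebras*, arXiv:0810.2393.
- **[CM]** A. S. Cattaneo, P. Mnëv, *Remarks on Chern–Simons invariants*, arXiv:0811.2045.
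- **[CMR]** A. S. Cattaneo, P. Mnëv, N. Reshetikhin, *A cellular topological field theory*, arXiv:1701.05874.
- **[Co]** K. Costello, *Renormalisation and the Batalin–Vilkovisky formalism*, arXiv:0706.1533.
- **[CW]** R. Campos, T. Willwacher, *A model for configuration spaces of points*, arXiv:1604.02043.
- **[DGMS]** P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, *Real homotopy theory of Kähler manifolds*, Invent. Math. 29 (1975).
- **[Ge]** E. Getzler, *A Darboux theorem for Hamiltonian operators in the formal calculus of variations*, Duke Math. J. 111 (2002).
- **[Ha]** R. Hain, *The Hodge de Rham theory of relative Malcev completion*, Ann. Sci. École Norm. Sup. 31 (1998).
- **[Ia]** V. Iacovino, *Master equation and perturbative Chern–Simons theory*, preprint (2008).
- **[Ko]** M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003).
- **[KS]** M. Kontsevich, Y. Soibelman, *Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry I*, arXiv:math/0606241.
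- **[M1]** G. D. Mostow, *Self-adjoint groups*, Ann. of Math. 62 (1955).
- **[M2]** G. D. Mostow, *Fully reducible subgroups of algebraic groups*, Amer. J. Math. 78 (1956).
- **[NS]** F. Naef, P. Safronov, *Torsion volume forms*, arXiv:2308.08369.
- **[NW]** F. Naef, T. Willwacher, *Homotopy Frobenius structures on the cohomology of a manifold*, arXiv:2606.28466.
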